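\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Ana}{\Sigma^1_1}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\WDet}{\mbox{\bf W-Det}}
\newcommand{\rBCL}{\mbox{\bf r-BCL}(1)_\om}
\newcommand{\BCL}{\mathbf{BCL}(1)_\om}
\newcommand{\CFL}{\mathbf{CFL}_\om}
\newcommand{\proo}{\noindent {\bf Proof.} }
\newcommand{\ep}{\hfill $\square$\par\medskip}

\title{{\bf A Short Proof that Context-Free Determinacy\\ Is Effective Analytic Determinacy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Finkel: all Gale-Stewart games specified by real-time $1$-counter B\"uchi automata are determined if and only if all effective analytic games are. Player 2 is made to write down the steps of a deterministic program which prints the edges of a graph. One counter is enough to catch a wrong step, and one counter is enough to follow an infinite path in the graph. The only result needed for this reduction is that counter machines compute the recursive functions. The same construction gives Finkel's companion theorem on Wadge games.
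\end{abstract}

\section{Introduction}

In the Gale-Stewart game $G(L)$, two players take turns writing the letters of an infinite word, and the first player wins if this word lies in $L$. Whether one of them must have a winning strategy is a central question of Descriptive Set Theory. Martin showed that the answer is positive for Borel sets, see \cite{Kechris}. For effective analytic sets, by theorems of Martin and Harrington, a positive answer is equivalent to the existence of $0^\sharp$, a large cardinal hypothesis \cite{Martin,Harrington}.

In Computer Science such games model the interaction of a program with its environment, and $L$ is given by an automaton. Winning strategies exist and can be computed for finite automata, by B\"uchi and Landweber \cite{BL}, and for deterministic pushdown automata, by Walukiewicz \cite{Wal}. Finkel \cite{Fin12,Fin13} discovered that non-deterministic pushdown automata behave very differently. Even for real-time $1$-counter B\"uchi automata, determinacy is as strong as effective analytic determinacy.

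His proof, the only earlier one we know, starts from a non-deterministic $2$-counter automaton for an effective analytic set and recodes it three times. An exponential padding lets a real-time $8$-counter automaton keep the unread input in a queue. A second coding allows the eight counters to be packed into one by means of prime powers. A third removes the $\lambda$-transitions created by the second. The simulations and their time bounds are taken from \cite{Fin06}, and each coding needs its own auxiliary game.

We use one coding and one auxiliary game, and we never simulate several counters by one. The idea is to separate computing from guessing. Membership of $x$ in an effective analytic set means that a graph computable from $x$ has an infinite path. Listing the edges is a deterministic task, so it can be imposed on Player 2. The automaton need not verify his computation. It only has to refute a wrong one, and a wrong step involves at most one counter. It is therefore irrelevant how many counters the computation uses or how long it takes. What remains is to guess the path, and for this the automaton only has to remember its current vertex.

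The ingredients have earlier sources. Recognizing the wrong computations of a machine is a classical way to prove undecidability results on context-free and $1$-counter languages, see \cite{HH,Ibarra}. Adding all ill-formed codes to a coded language, and charging coding errors to Player 2, are devices of Finkel \cite{Fin06,Fin12}, who also found analytic-complete context-free $\om$-languages \cite{Fin03}. The automaton of Lemma \ref{path} is a variant, with a zero test, of the block-choosing automata of Skrzypczak \cite{Skr}, see also \cite{FS}. Our contribution is to apply the wrong-computation method to the program computing a reduction to this fixed automaton, which makes the three simulations unnecessary.

Section 2 fixes the notation. Section 3 contains the whole proof of the main theorem, and Section 4 derives the theorem on Wadge games. We close with a few remarks in Section 5.

\section{Recall of known notions}

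All alphabets are finite. We write $X^\star$, $X^+$ and $X^\om$ for the sets of finite, non-empty finite, and infinite words over $X$, and $\lambda$ for the empty word. A word $x$ has letters $x(1),x(2),\ldots$, and $x[n]$ is its prefix of length $n$. The set $X^\om$ carries the Cantor topology.

A {\it real-time $1$-counter B\"uchi automaton} is a non-deterministic finite automaton with a counter holding a natural number, initially $0$. Each transition reads one letter, may depend on whether the counter is zero, and changes the counter by at most $1$. An $\om$-word is accepted if some run on it visits an accepting state infinitely often. The accepted $\om$-languages form the class $\rBCL$. It contains the regular $\om$-languages, and it is closed under finite union, since an automaton can choose among several others at its first transition. Allowing $\lambda$-transitions, which read no letter, gives the class $\BCL$. Allowing also a stack in place of the counter gives the class $\CFL$ of context-free $\om$-languages.

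As in \cite{Staiger,Fin12}, a set $L\subseteq X^\om$ is {\it effective analytic}, or $\Ana$, if for some recursive relation $R\subseteq \mathbb{N}\times\{0,1\}^\star\times X^\star$,
\begin{equation}\label{nf}
x\in L \iff \exists \tau\in\{0,1\}^\om\ \ \forall n\ \exists m\ \ (n,\tau[m],x[m])\in R .
\end{equation}
Being an accepting run of a pushdown automaton on $x$ is an arithmetical condition, so
\begin{equation}\label{incl}
\rBCL\subseteq\BCL\subseteq\CFL\subseteq\Ana .
\end{equation}

A {\it counter program} is a finite flowchart with an initial node, acting on finitely many counters which are initially $0$. Its arrows are called {\it steps}. The steps leaving a node are of one of four kinds:
\begin{itemize}
\item a single step ``add $1$ to $c$'', where $c$ is a counter;
\item two test steps, ``$c=0$'' and ``$c>0$, subtract $1$ from $c$'';
\item a single step ``print $b$'', where $b$ is a letter of an output alphabet $Z$;
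\item one step ``read $a$'' for each $a\in X$, which consumes the next input letter and is taken if that letter is $a$.
\end{itemize}
Such a program is deterministic and never halts. If $\Delta$ is its set of steps, its {\it run} on the input $x\in X^\om$ is the sequence $\rho(x)\in\Delta^\om$ of the steps it takes. The values of the counters are not written in the run.

\begin{Pro}[see \cite{SS,Minsky}]\label{minsky}
For each recursive function $g:X^+\to Z^+$ there is a counter program which, on every input $x\in X^\om$, reads $x(1)$, prints $g(x[1])$, reads $x(2)$, prints $g(x[2])$, and so on.
\end{Pro}

This is the classical theorem that every recursive function on the integers can be computed with increments and tests on finitely many counters. The program keeps an integer code of $x[k]$ in a counter, and has subroutines to update this code and to compute the length and the letters of $g(x[k])$.

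\section{Context-free Gale-Stewart games}

\begin{defi}
For $L\subseteq X^\om$, the game $G(L)$ is played in rounds $n=1,2,\ldots$ In round $n$, Player 1 chooses $x(2n-1)\in X$ and then Player 2 chooses $x(2n)\in X$. The play $x$ is won by Player 1 if $x\in L$, and by Player 2 if $x\notin L$. A strategy gives a player's next letter as a function of the letters already chosen, and it is winning if that player wins all plays which follow it. The game is determined if a winning strategy exists for either player. $\Det(\mathcal{C})$ states that $G(L)$ is determined for all $L$ in the class $\mathcal{C}$.
\end{defi}

We first reduce every effective analytic set to one automaton with three states. Let $Z=\{A,B,\#\}$.

\begin{lem}\label{path}
There is a real-time $1$-counter B\"uchi automaton $\mathcal{P}$ over $Z$ with the following property. For every $\Ana$ set $L\subseteq X^\om$ there is a recursive function $g:X^+\to Z^+$ such that, for all $x\in X^\om$,
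\[ x\in L \iff \mathcal{P} \mbox{ accepts } g(x[1])\,g(x[2])\,g(x[3])\ldots \]
\end{lem}

\proo Take $R$ as in (\ref{nf}). We consider graphs on the vertex set $\mathbb{N}\times\{0,1\}^\star$, which we identify recursively with $\mathbb{N}$ so that $(0,\lambda)$ is $0$. For $u\in X^+$, let $E(u)$ consist of the edges $(n,v)\to(n+1,v')$ such that $v$ is a prefix of $v'$,
\[ n\leq |v|<|v'|\leq |u|, \quad\mbox{and}\quad (n,v'[m],u[m])\in R \mbox{ for some } m\leq |v'| . \]
The set $E(u)$ is finite, can be computed from $u$, and can only grow when $u$ is extended. Put $E_x=\bigcup_k E(x[k])$.

Then $x\in L$ iff $E_x$ has an infinite path from $0$. Indeed, the words $v$ along such a path converge to a word $\tau$ satisfying (\ref{nf}). Conversely, given $\tau$, choose prefixes $v_0=\lambda,v_1,v_2,\ldots$ of $\tau$ of strictly increasing lengths, with $|v_{n+1}|$ at least the integer $m$ that (\ref{nf}) provides for $n$. The vertices $(n,v_n)$ form a path.

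Code an edge $i\to j$ by the {\it block} $\#A^iBA^j\#$. Let $g(u)$ be the letter $\#$ followed by the blocks of all edges of $E(u)$, in lexicographic order. The word $y=g(x[1])g(x[2])\ldots$ contains infinitely many letters $\#$. Its factors of the form $\#A^iBA^j\#$ are exactly the blocks of the edges of $E_x$, and each of them occurs infinitely often.

The automaton $\mathcal{P}$ has states $p,q,r$, where $p$ is initial and $r$ is accepting, and the following transitions.
\begin{center}
\begin{tabular}{c|c|l|c}
from & letter & counter & to\\ \hline
$p$ & any & unchanged & $p$\\
$p$ & $\#$ & unchanged & $q$\\
$q$ & $A$ & must be positive, subtract $1$ & $q$\\
$q$ & $B$ & must be zero, unchanged & $r$\\
$r$ & $A$ & add $1$ & $r$\\
$r$ & $\#$ & unchanged & $p$
\end{tabular}
\end{center}
Whenever a run on $y$ leaves $p$, it returns at the next $\#$, having read a block. This excursion through the block of $i\to j$ is possible exactly when the counter holds $i$, and it leaves $j$ in the counter. An accepting run makes infinitely many excursions, so it traces an infinite path from $0$ in $E_x$. Conversely, given such a path, $\mathcal{P}$ accepts $y$ by waiting in $p$ for the block of each successive edge. \ep

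Given a $\Ana$ set $L\subseteq X^\om$, fix $g$ as in Lemma \ref{path}, and a program $\mathcal{M}$ for $g$ as in Proposition \ref{minsky}. Let $\Delta$ be the set of steps of $\mathcal{M}$ and $\rho(x)$ its run on $x$. We set
\[ \widehat{L}\;=\;\rho(L)\;\cup\;\bigl(\Delta^\om-\rho(X^\om)\bigr). \]
The reading steps of $\rho(x)$ spell out $x$. So $\rho$ is injective, and $\rho(x)\in\widehat{L}$ iff $x\in L$.

\begin{Pro}\label{hat}
The $\om$-language $\widehat{L}$ belongs to $\rBCL$.
\end{Pro}

\proo A word $w\in\Delta^\om$ is a run of $\mathcal{M}$ iff
\begin{enumerate}
\item[(a)] it is a path in the flowchart, starting at the initial node, and
\item[(b)] for each counter $c$, when the steps of $w$ which mention $c$ are carried out in order from the value $0$, all their tests are true.
\end{enumerate}
Indeed, every run satisfies (a) and (b), and a word which satisfies them is the run on any input beginning with the letters it reads.

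The words violating (a) form a regular $\om$-language. Those violating (b) for a given $c$ are accepted by a real-time $1$-counter automaton: it carries out on its own counter the steps which mention $c$, ignores the others, and enters an accepting sink at the first false test. By closure under finite union, $\Delta^\om-\rho(X^\om)$ is in $\rBCL$.

Let $\mathcal{P}'$ be the automaton over $\Delta$ which acts on a step ``print $b$'' as $\mathcal{P}$ acts on $b$, and keeps its state and counter on all other steps. Since $\rho(x)$ prints the infinite word $g(x[1])g(x[2])\ldots$, Lemma \ref{path} shows that $\mathcal{P}'$ accepts $\rho(x)$ iff $x\in L$. Hence $\widehat{L}$ is the union of $\Delta^\om-\rho(X^\om)$ and the language of $\mathcal{P}'$. \ep

We can now prove the main theorem.

\begin{theorem}[Finkel \cite{Fin12,Fin13}]\label{main}
\[ \Det(\Ana)\iff\Det(\CFL)\iff\Det(\BCL)\iff\Det(\rBCL). \]
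\end{theorem}

\proo The implications from left to right follow from (\ref{incl}). Assume $\Det(\rBCL)$, and let $L\subseteq X^\om$ be $\Ana$. We have to show that $G(L)$ is determined.

We define an auxiliary game over the alphabet $X\times\Delta$. In round $n$, only the first component $a_n\in X$ of the letter of Player 1 and the second component $\delta_n\in\Delta$ of the letter of Player 2 will matter. When we describe a move, the other component is given some fixed value. Put $w=\delta_1\delta_2\ldots$ Call a play {\it faithful} if, whenever $\delta_n$ is the first, third, fifth, $\ldots$ reading step of $w$, the letter it reads is $a_n$. Let $\mathcal{L}$ be the set of plays which are not faithful or satisfy $w\in\widehat{L}$.

A finite automaton detects the unfaithful plays. The condition $w\in\widehat{L}$ is recognized by running the automaton of Proposition \ref{hat} on the moves of Player 2, and idling on those of Player 1. Thus $\mathcal{L}\in\rBCL$, and $G(\mathcal{L})$ is determined. By construction, Player 2 wins a play of $G(\mathcal{L})$ iff
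\begin{equation}\label{win}
\mbox{the play is faithful and } w=\rho(x) \mbox{ for some } x\notin L.
\end{equation}

Suppose that $F_1$ is a winning strategy for Player 1 in $G(\mathcal{L})$. To play $G(L)$, she conducts an auxiliary play in which the letters $a_n$ are given by $F_1$, and the $\delta_n$ are the successive steps of $\mathcal{M}$. These steps are forced, except in a round $n$ where $\mathcal{M}$ asks for its next input letter $x(k)$. If $k$ is odd, she sets $x(k)=a_n$ and writes this letter in $G(L)$. If $k$ is even, she takes for $x(k)$ her opponent's answer in $G(L)$. The auxiliary play is faithful, and $w=\rho(x)$ where $x$ is the play of $G(L)$. As $F_1$ is winning, (\ref{win}) fails, so $x\in L$. Thus Player 1 has a winning strategy in $G(L)$.

Suppose that $F_2$ is a winning strategy for Player 2 in $G(\mathcal{L})$. To play $G(L)$, he conducts an auxiliary play in which the steps $\delta_n$ are given by $F_2$. When his opponent writes $x(2k-1)$, he prolongs the auxiliary play, with $a_n=x(2k-1)$ in every new round, until two more reading steps have appeared. They do appear, because by (\ref{win}) every infinite play following $F_2$ has infinitely many reading steps. His answer $x(2k)$ is the letter read by the second of them. By (\ref{win}), the complete auxiliary play is faithful and $w=\rho(x')$ for some $x'\notin L$. The words $x'$ and $x$ agree at odd positions by faithfulness, and at even positions by construction. So $x\notin L$, and Player 2 has a winning strategy in $G(L)$. \ep

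\begin{Rem}
{\rm The automaton for $\mathcal{L}$ is obtained effectively from an algorithm for $R$. Winning strategies also pass from $G(L)$ to $G(\mathcal{L})$. Player 1, whenever an even number of letters has been read, takes for $a_n$ the letter which her strategy prescribes after them. Player 2 executes $\mathcal{M}$, reading the current $a_n$ at odd-numbered readings and the letter prescribed by his strategy at even-numbered ones. So each player has a winning strategy in one game iff that player has one in the other.}
\end{Rem}

\section{Context-free Wadge games}

\begin{defi}[Wadge \cite{Wadge}]
Let $L\subseteq X^\om$ and $L'\subseteq Y^\om$. In each round of the game $W(L,L')$, Player 1 writes a letter of $X$, and then Player 2 writes a letter of $Y$ or skips. They produce in this way words $a$ and $b$ respectively. Player 2 wins iff $b$ is infinite and $(a\in L\Leftrightarrow b\in L')$. $\WDet(\mathcal{C})$ states that $W(L,L')$ is determined for all $L,L'$ in $\mathcal{C}$.
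\end{defi}

Write $L\leq_W L'$ if $L=f^{-1}(L')$ for a continuous $f$. An analytic set $L'$ is {\it complete} if $L\leq_W L'$ for every analytic $L$, effective or not. We use four classical facts, see \cite{Kechris}.
\begin{itemize}
\item Player 2 has a winning strategy in $W(L,L')$ iff $L\leq_W L'$.
\item Wadge games between Borel sets are determined.
\item An analytic set with analytic complement is Borel (Suslin's Theorem).
\item Some $\Ana$ set $C\subseteq\{0,1\}^\om$ is complete, for instance the set of codes of ill-founded trees.
\end{itemize}

The map $\rho$ of Section 3 is continuous and injective, so by compactness it is a homeomorphism onto a closed set. Moreover it witnesses $L\leq_W\widehat{L}$.

\begin{lem}\label{dich}
If $\WDet(\rBCL)$ holds, then every $\Ana$ set $L\subseteq X^\om$ is Borel or complete.
\end{lem}

\proo Regard $C$ as a subset of $\{0,1,2\}^\om$, where it has empty interior. By Proposition \ref{hat} the game $W(\widehat{C},\widehat{L})$ is determined. Below, $\rho$ and $\Delta$ are those associated with $L$.

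A winning strategy for Player 1, applied to the plays without skips, gives a continuous $f$ such that $w\notin\widehat{L}$ iff $f(w)\in\widehat{C}$. Then $X^\om-L=(f\circ\rho)^{-1}(\widehat{C})$ is analytic, so $L$ is Borel.

If Player 2 has a winning strategy, then $C\leq_W\widehat{C}\leq_W\widehat{L}$, say $C=f^{-1}(\widehat{L})$ with $f$ continuous. The preimage under $f$ of $\Delta^\om-\rho(X^\om)$ is an open set contained in $C$, hence is empty. So $\rho^{-1}\circ f$ is defined everywhere and reduces $C$ to $L$, and $L$ is complete. \ep

\begin{theorem}[Finkel \cite{Fin12,Fin13}]\label{wadge}
The statements $\WDet(\Ana)$, $\WDet(\CFL)$, $\WDet(\BCL)$ and $\WDet(\rBCL)$ are equivalent.
\end{theorem}

\proo By (\ref{incl}) it suffices to derive the first from the last. Let $L\subseteq X^\om$ and $L'\subseteq Y^\om$ be $\Ana$. If $L'$ is complete, Player 2 has a winning strategy in $W(L,L')$. If both sets are Borel, the game is determined. By Lemma \ref{dich}, the remaining case is that $L$ is complete and $L'$ is Borel.

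Denote a skip by $s$. Let $D$ be the set of $z\in(Y\cup\{s\})^\om$ such that erasing all letters $s$ from $z$ leaves an infinite word outside $L'$. This set is Borel, so $D=f^{-1}(L)$ for a continuous $f$. Player 1 builds a word $z$ by recording the moves of Player 2. Before her $n$-th move she appends enough extra letters $s$ to determine the $n$-th letter of $f(z)$, and she writes that letter. In the end $a=f(z)$, and erasing the letters $s$ from $z$ leaves $b$. If $b$ is finite she wins. Otherwise $a\in L$ iff $z\in D$ iff $b\notin L'$, and she wins again. \ep

As in \cite{Fin12}, the known equivalence of $\WDet(\Ana)$ and $\Det(\Ana)$, see \cite{Harrington,LSR}, shows that the statements of Theorem \ref{wadge} are also equivalent to those of Theorem \ref{main}.

\section{Concluding remarks}

Both equivalences come from Proposition \ref{hat}, and the proof shows where the strength of $1$-counter games lies. The winning set $\mathcal{L}$ is the union of finitely many open sets, each accepted by a deterministic real-time automaton with at most one counter, and of the preimage of a single fixed language under a map which erases and renames letters. Apart from the initial choice of a member of this union, the only non-determinism is the decision of the three-state automaton $\mathcal{P}$ to enter a block or to pass over it.

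\end{document}
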